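# Compatibility of Envy-Freeness and Near-Proportionality in Land Division

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the division of land among $n$ agents when every plot must have a usable shape. For a square land and square plots, Segal-Halevi, Nitzan, Hassidim, and Aumann (Mathematics of Operations Research, 2020) obtained envy-free allocations that give each agent $\Omega(1/n^2)$ of her total value. Without envy-freeness the optimal guarantee is $\Theta(1/n)$, and they left the gap open. We close it up to a constant: there is always an exactly envy-free allocation of squares that gives each agent at least $\frac{1}{24n}$ of her total value. The same allocation approximates the optimal Nash social welfare within a constant factor. Both guarantees hold for subadditive valuations and extend to cubes in every fixed dimension.

We also treat land of arbitrary shape and general fat convex plots, such as disks or rotated squares. Here, for all continuous valuations, we prove that some envy-free allocation gives every agent her 1-out-of-$O(n)$ maximin share. Our proofs adapt the set-growing method that Barman and Suzuki developed for indivisible goods.

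## 1 Introduction

Land is the standard motivating example for cake cutting, yet most cake-cutting results ignore the shape of the pieces. A long thin strip may have high value and still be useless for building a house. This has led to a geometric theory of fair division in which each agent must receive one plot of a prescribed shape [14, 15, 10]. We ask how much value can be guaranteed in this setting without creating envy.

We first recall the relevant notions and then state our results.

**Fairness.** An allocation is *envy-free* if no agent prefers another agent's plot to her own. Under shape constraints, some land typically has to remain unallocated. Envy-freeness alone is then trivial, since one can allocate nothing. It becomes meaningful when it is paired with a guarantee on value.

**Value.** The classic guarantee is proportionality, which gives each agent $1/n$ of her value for the whole land. Square plots rule this out. For a square land and additive valuations, Segal-Halevi, Nitzan, Hassidim, and Aumann [14] showed that one can guarantee $\frac{1}{4n-4}$ and cannot guarantee more than $\frac{1}{2n}$.

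For less regular lands and shapes, a natural benchmark is the *1-out-of-$k$ maximin share* [7, 10]. This is the value an agent secures by marking $k$ plots and receiving the worst of them. We measure collective value by the *Nash social welfare* (NSW), the geometric mean of the agents' values.

**Envy-Freeness Along with Value.** The allocations of [14] need not be envy-free. In subsequent work [15], the same authors showed that envy-freeness costs nothing for two agents: each can receive a square worth $1/4$ of her total value. For $n$ agents, their envy-free guarantee is of order $1/n^2$ (more than $\frac{1}{4n^2}$), and they left open whether it can be improved. To the best of our knowledge, this has remained the best bound. We show that the correct order is $1/n$.

### 1.1 Our Results

We state the results for the plane. Sections 4 and 5 prove them in every dimension $d\ge2$, with constants that depend on $d$. All valuations are continuous, as defined in Section 2.

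**Theorem 1.1.** *Let the land be a square and the valuations subadditive. There is an envy-free allocation of squares in which every agent receives at least $\frac{1}{24n}$ of her value for the land. Its NSW is at least $\frac1{132}$ times that of every allocation of squares.*

By the upper bound of $\frac1{2n}$, the share in Theorem 1.1 is optimal up to a factor of $12$, even among allocations with envy. If NSW is the only objective, the land can be arbitrary and the constant improves.

**Theorem 1.2.** *For subadditive valuations and any allocation $\mathcal A$ of axis-parallel squares in any land, there is an envy-free allocation of squares with NSW at least $\frac1{16}\operatorname{NSW}(\mathcal A)$.*

For disks, neither a positive fraction of the total value nor a positive fraction of the optimal NSW can be guaranteed (Appendix A). A maximin guarantee, however, holds for all fat convex shapes and does not need subadditivity.

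**Theorem 1.3.** *For every land and every fat shape family, there is an envy-free allocation that gives each agent at least her 1-out-of-$O(n)$ maximin share. The hidden constant depends only on the fatness.*

Maximin guarantees of this order were known for squares and fat rectangles without envy-freeness [10].

### 1.2 Our Techniques

**Growing pieces.** Our starting point is the method of Barman and Suzuki [6] for indivisible goods. Starting from empty bundles, they repeatedly hand a minimal envied set to an agent who envies it, a step that goes back to [8].

Their key idea is to restrict the sets that may be handed out. Each set lies inside one bundle of a reference allocation, and a reference bundle that hosts $s$ agents splits into $O(s+1)$ sets that its owner does not envy. Since the numbers $s$ sum to at most $n$, subadditivity and averaging give the welfare bound. We use the same restriction and count. We do not need their tie-breaking in favor of the owner, because continuity controls the envy of all agents at once.

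**Reserving rings.** The count fails if agents take arbitrary squares. Two nearby squares can leave a corridor that holds most of an agent's value but contains no valuable square. Restricting to dyadic squares also fails, because one tiny square leaves unboundedly many maximal dyadic squares around it.

We therefore let each agent reserve a *ring*, which is a dyadic square with at most one dyadic hole, and place her plot inside it. A ring is a union of at most six squares, and removing $s$ rings leaves $O(s)$ rings.

**Bounding the load.** Disks cannot cover rings. For general shapes, we instead hand out only plots that overlap boundedly many disjoint envied plots. A geometric lemma shows that such plots are plentiful.

**Outline.** Section 3 describes the growing step. Section 4 proves Theorems 1.1 and 1.2, restated as Theorems 4.1 and 4.2. Section 5 proves Theorem 1.3, restated as Theorem 5.1.

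### 1.3 Additional Related Work

*One-Dimensional Cakes.* Envy-free divisions of an interval into intervals always exist [16, 17]. Growing intervals in small increments yields approximately envy-free divisions with high NSW [1, 5], and our growing step follows these algorithms. Recent protocols find exactly envy-free divisions with single-exponentially many queries [18], and with polynomially many [12, 4]. They produce scattered pieces, so they do not respect shape constraints.

*Redivision.* Segal-Halevi [13] studies how to make an existing land allocation approximately proportional while most owners keep much of their value. Theorem 4.2 gives a guarantee of this kind for envy-freeness.

*Geometric Decompositions.* Our rings are a dyadic version of the cells of box-decomposition trees [3]. The covering in Lemma 5.3 is in the spirit of linear-size approximate Voronoi diagrams [2] and uses the farthest-point ordering of [11]. Selecting fat objects smallest first is a standard packing technique; see, e.g., [9].

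## 2 Notation and Preliminaries

The agents are $[n]=\{1,\dots,n\}$, and the *land* is a compact set $C\subset\mathbb R^d$ with $d\ge2$. Distances and diameters are in the $\ell_\infty$ norm. A *cube* is closed and axis-parallel, and a point counts as a cube of side zero. Two sets *overlap* if their interiors intersect. A *packing* is a family of pairwise non-overlapping sets.

**Definition 2.1 (Shape family).** A *shape family* $\mathcal S$ is a nonempty family of nonempty compact convex subsets of $C$, called *pieces*, such that:

- $\mathcal S$ is closed in the Hausdorff metric, and hence compact;
- for all $S\in\mathcal S$, $z\in S$ and $t\in[0,1]$, the contraction $z+t(S-z)$ belongs to $\mathcal S$.

The family is *$\lambda$-fat* if every piece $S$ contains a cube of side $\operatorname{diam}(S)/\lambda$.

The cubes in $C$, the Euclidean balls in $C$, and the rotated cubes in $C$ all form fat shape families.

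Each agent $i$ has a *valuation* $v_i:\mathcal S\to\mathbb R_+$ that is continuous in the Hausdorff metric and vanishes on single points. It is *subadditive* if $v_i(S)\le\sum_j v_i(Z_j)$ whenever a piece $S$ is covered by finitely many pieces $Z_j$. The valuations of [14, 15] are integrals of nonnegative densities, and they have all of these properties.

An *allocation* $\mathcal P=(P_1,\dots,P_n)$ consists of $n$ pairwise non-overlapping pieces. We write $\operatorname{NSW}(\mathcal P)=\big(\prod_i v_i(P_i)\big)^{1/n}$.

**Definition 2.2 (Envy-freeness).** An allocation $\mathcal P$ is *$\varepsilon$-envy-free* if $v_i(P_j)\le v_i(P_i)+\varepsilon$ for all $i,j$. It is *envy-free* if this holds with $\varepsilon=0$.

**Definition 2.3 (Maximin share).** The *1-out-of-$k$ maximin share* $\operatorname{MMS}_i(k)$ is the supremum of $\min_j v_i(S_j)$ over all packings $S_1,\dots,S_k$ of pieces.

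## 3 Finding Envy-Free Allocations by Growing Pieces

Fix $\varepsilon>0$. Both of our algorithms start with every $P_i$ equal to a single point. A piece $S$ is *hot* if $v_i(S)\ge v_i(P_i)+\varepsilon$ for some agent $i$, and *cold* otherwise. The algorithms change the allocation only through the following step.

> **Procedure Grow($S$)**
>
> **Input:** A hot piece $S$ that overlaps no $P_j$.
>
> 1. Fix $z\in S$, and let $S'=z+t(S-z)$ for the least $t\in[0,1]$ that makes this piece hot.
> 2. Choose an agent $i$ with $v_i(S')\ge v_i(P_i)+\varepsilon$, and set $P_i=S'$.

**Lemma 3.1.** *In any sequence of calls to Grow:*

1. *$\mathcal P$ remains an $\varepsilon$-envy-free allocation;*
2. *a cold piece remains cold;*
3. *there is a $\delta>0$ such that every hot piece has diameter at least $\delta$;*
4. *the number of calls is at most $\sum_i\max_{S\in\mathcal S}v_i(S)/\varepsilon$.*

*Proof.* By continuity, the least $t$ exists. It is positive, since points are cold. All smaller contractions are cold, so $v_j(S')\le v_j(P_j)+\varepsilon$ for every agent $j$.

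Thus the chosen agent gains exactly $\varepsilon$, nobody loses value, and nobody envies the new piece by more than $\varepsilon$. As $S'\subseteq S$ overlaps no $P_j$, this proves (1), (2) and (4). Property (3) holds because the valuations are uniformly continuous on the compact family $\mathcal S$ and vanish on points. ∎

We obtain exact envy-freeness by taking a limit.

**Lemma 3.2.** *Let $\mathcal P^k$ be $\varepsilon_k$-envy-free allocations with $\varepsilon_k\to0$. Along a subsequence they converge to an envy-free allocation $\overline{\mathcal P}$, and $v_i(P_i^k)\to v_i(\overline P_i)$ for all $i$.*

*Proof.* Compactness gives a convergent subsequence, and continuity gives the statements about values. An interior point of a limit of convex sets is eventually an interior point of those sets. Hence the limit pieces do not overlap. ∎

## 4 Envy-Free Allocations of Cubes with High Value

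In this section, $\mathcal S$ is the family of all cubes in $C$, and the valuations are subadditive. Put $q=2^d$. Let $w=6$ if $d=2$, and $w=2d\cdot3^{d-1}$ otherwise. Define

$$\alpha=3w+2q-2,\qquad \beta=2w+q,\qquad \gamma=q(\alpha+w+q-1).$$

In the plane, $\alpha=24$, $\beta=16$ and $\gamma=132$. Also let

$$\varphi(0)=1,\qquad \varphi(s)=\beta+\alpha(s-1)\quad\text{for } s\ge1.$$

Algorithm 1 takes a packing of cubes of positive side, called *roots*. Halving all sides of a cube gives its $q$ *children*. The *dyadic cubes* of a root are the root and all its descendants. Any two dyadic cubes are nested or do not overlap.

A *ring* $(Q,H)$ is the closure of $Q\setminus H$. Its *top* $Q$ is a dyadic cube, and its *hole* $H$ is either empty or a proper dyadic subcube of $Q$. We use two facts, proved at the end of the section.

- Every ring is a union of at most $w$ cubes (Lemma 4.4). Fix such a *standard cover* for each ring. A ring with no hole is its own standard cover.
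- Any $s$ non-overlapping rings in a root extend to a packing of rings whose union is the root (Lemma 4.5). We call the added rings *free*. If $s\ge1$, their standard covers have at most $(w+1)+(2w+q-1)(s-1)$ cubes in total. If $s=0$, the only free ring is the root.

The *parts* of a ring $(Q,H)$ are defined as follows. If $H=\emptyset$, they are the children of $Q$. Otherwise, let $Q'$ be the child that contains $H$. The parts are then the other $q-1$ children, together with $(Q',H)$ if $Q'\ne H$. The parts of a ring are rings whose union is that ring, and their standard covers have at most $w+q-1$ cubes in total.

A ring is *active* if its standard cover contains a hot cube.

> **Algorithm 1: Ring Growing**
>
> **Input:** Roots $D_1,\dots,D_h\subseteq C$ and $\varepsilon>0$.
>
> 1. Let every $P_i$ be a single point. No ring is reserved.
> 2. **While** some free ring $W$ is active:
>    - (a) While $W$ has an active part, replace $W$ by that part.
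>    - (b) Call Grow on a hot cube in the standard cover of $W$.
>    - (c) The agent who receives the new piece reserves $W$ and releases her previous ring, if any.
>    - (d) Recompute the free rings of each root.
> 3. **Return** $\mathcal P$.

**Theorem 4.1.** *If $C$ is a cube, there is an envy-free allocation $\overline{\mathcal P}$ of cubes such that*

$$v_i(\overline P_i)\ge\frac{v_i(C)}{\alpha n}\quad\text{for all } i,\qquad\text{and}\qquad \operatorname{NSW}(\overline{\mathcal P})\ge\frac1\gamma\operatorname{NSW}(\mathcal A)\quad\text{for every allocation }\mathcal A.$$

*Proof.* Run Algorithm 1 with the single root $C$. By Lemma 4.3 below, it returns an $\varepsilon$-envy-free allocation $\mathcal P$. The lemma also gives a cover $\mathcal Z$ of $C$ by at most $\varphi(n)\le\alpha n$ cold cubes, with no point interior to more than $w+q-1$ of them. Subadditivity gives

$$v_i(C)\le\alpha n\,\big(v_i(P_i)+\varepsilon\big).\tag{1}$$

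Let $\overline{\mathcal P}$ be a limit of these allocations as $\varepsilon\to0$ (Lemma 3.2). It is envy-free, and (1) yields the first bound.

For the second bound, fix $\mathcal A=(A_1,\dots,A_n)$. We may assume that every $A_i$ has positive side, since otherwise $\operatorname{NSW}(\mathcal A)=0$. Let $m_i$ be the number of cubes of $\mathcal Z$ that overlap $A_i$. These closed cubes cover a dense subset of $A_i$, and hence all of it. Therefore

$$v_i(A_i)\le m_i\big(v_i(P_i)+\varepsilon\big).\tag{2}$$

**Claim.** $\sum_i m_i\le\gamma n$.

*Proof of Claim.* Suppose that a cube $X$ overlaps a cube $Y$ whose side is at least as long. In each coordinate, the interval of $Y$ contains an initial or a final segment of the interval of $X$. Hence, for some corner of $X$, all interior points of $X$ near that corner are interior to $Y$.

A cube has $q$ corners. So each $Z\in\mathcal Z$ overlaps at most $q$ cubes $A_i$ that are at least as large as $Z$. Likewise, each $A_i$ overlaps at most $q(w+q-1)$ larger cubes of $\mathcal Z$. The number of overlapping pairs is at most $q\alpha n+q(w+q-1)n=\gamma n$. ∎

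By (2), the AM–GM inequality and the claim,

$$\operatorname{NSW}(\mathcal A)\le\Big(\frac1n\sum_i m_i\Big)\prod_i\big(v_i(P_i)+\varepsilon\big)^{1/n}\le\gamma\prod_i\big(v_i(P_i)+\varepsilon\big)^{1/n}.$$

Passing to the limit completes the proof. ∎

Next, as in [6], we confine the growth to the pieces of a reference allocation.

**Theorem 4.2.** *For every land $C$ and every allocation $\mathcal A$ of cubes, there are an envy-free allocation $\overline{\mathcal P}$ of cubes and integers $s_i\ge0$ with $\sum_i s_i\le n$ such that*

$$v_i(A_i)\le\varphi(s_i)\,v_i(\overline P_i)\quad\text{for all } i.\tag{3}$$

*In particular, $\operatorname{NSW}(\overline{\mathcal P})\ge\frac1\beta\operatorname{NSW}(\mathcal A)$.*

*Proof.* Run Algorithm 1 with the cubes $A_i$ of positive side as roots. Let $s_i$ be the final number of reserved rings in $A_i$, with $s_i=0$ if $A_i$ is a point. Each agent reserves at most one ring, so $\sum_i s_i\le n$. Lemma 4.3 and subadditivity give $v_i(A_i)\le\varphi(s_i)(v_i(P_i)+\varepsilon)$.

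Choose a sequence $\varepsilon\to0$ along which the vector $(s_i)$ is constant. Lemma 3.2 then gives (3).

We have $\varphi(0)=1$ and $\varphi(1)=\beta$. For $s\ge1$, we have $\varphi(s+1)/\varphi(s)\le1+\alpha/\beta\le3\le\beta$. Hence $\varphi(s)\le\beta^s$ for all $s$, and $\prod_i\varphi(s_i)\le\beta^n$. Multiplying the inequalities (3) proves the NSW bound. ∎

It remains to prove the three lemmas used above.

**Lemma 4.3.** *Algorithm 1 terminates with an $\varepsilon$-envy-free allocation. At termination, a root that contains $s$ reserved rings is covered by at most $\varphi(s)$ cold cubes. No point is interior to more than $w+q-1$ of these cubes.*

*Proof.* Each replacement in Step (a) halves the side of the top of $W$. An active ring contains a hot cube, so Step (a) terminates by Lemma 3.1(3).

The resulting ring lies inside a free ring, so the reserved rings remain a packing. Every $P_j$ is a point or lies in the ring reserved by $j$. Hence each call to Grow is legal, and Lemma 3.1 gives termination and $\varepsilon$-envy-freeness.

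When a ring is reserved, none of its parts is active. The standard covers of its parts therefore cover it by at most $w+q-1$ cold cubes, and these cubes stay cold. At termination, the standard covers of all free rings are cold as well.

For $s=0$, this covers the root by one cold cube. For $s\ge1$, the number of cubes is at most

$$(w+q-1)s+(w+1)+(2w+q-1)(s-1)=\varphi(s).$$

Finally, the reserved and free rings form a packing. Each of them contributes at most $w+q-1$ cubes, all contained in that ring. This proves the last assertion. ∎

**Lemma 4.4.** *Every ring is a union of at most $w$ cubes.*

*Proof.* Consider a ring $(Q,H)$ with $H\neq\emptyset$. Scale so that $Q=[0,1]^d$, and let $\sigma$ be the side of $H$. The *gap* of a facet of $H$ is its distance to the corresponding facet of $Q$. Every gap is a multiple of $\sigma$.

Starting from the box $H$, push its $2d$ facets out to the boundary of $Q$ one at a time, in nondecreasing order of gap. A push with gap $g>0$ adds a slab of thickness $g$. Earlier gaps are at most $g$, so the other sides of the slab have length at most $\sigma+2g\le3g$.

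The slab lies in the portion of $Q$ beyond the corresponding facet of $H$. This portion is a box of thickness $g$, its other sides have length $1$, and it is contained in the ring. So at most $3^{d-1}$ cubes of side $g$ inside the ring cover the slab. In total we use at most $2d\cdot3^{d-1}$ cubes.

For $d=2$, we can assume by symmetry that $H=[x,x+\sigma]\times[y,y+\sigma]$, with $x\le y$ and $y+\sigma\le\frac12$. The following four rectangles cover the ring, and the listed squares lie inside the ring.

- If $x>0$, then $\sigma\le x$. So $[0,x]\times[y,y+\sigma]$ lies in the square $[0,x]\times[y,y+x]$.
- If $y>0$, then $x+\sigma\le2y$. So $[0,x+\sigma]\times[0,y]$ lies in the union of $[0,y]^2$ and $[y,2y]\times[0,y]$.
- The rectangle $[0,x+\sigma]\times[y+\sigma,1]$ lies in the square $[0,1-y-\sigma]\times[y+\sigma,1]$.
- The rectangle $[x+\sigma,1]\times[0,1]$ has width at least $\frac12$, so it is a union of two squares.

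The first rectangle is not needed when $x=0$, and the second is not needed when $y=0$. We have used at most six squares. ∎

**Lemma 4.5.** *Let $\theta=2w+q-1$. Any $s\ge1$ non-overlapping rings in a dyadic cube $D$ extend to a packing of rings with union $D$, such that the standard covers of the added rings have at most $(w+1)+\theta(s-1)$ cubes in total.*

*Proof.* First, let $(Q,H)$ and $(Q',H')$ be non-overlapping rings with $Q'\subseteq Q$. We show that $Q'\subseteq H$. Otherwise, each of $H$ and $H'$ occupies at most a $1/q\le1/4$ fraction of the volume of $Q'$, so the two rings overlap.

We now use induction on $s$. Let $L$ be the smallest dyadic cube that contains all $s$ tops. If $L\ne D$, add the ring $(D,L)$, at a cost of at most $w$ cubes.

*Case I: $L$ is the top of a given ring $(L,H)$.* If $s=1$, add $H$ when it is nonempty, for a total cost of at most $w+1$. If $s\ge2$, the other $s-1$ rings lie in $H$. By induction, the total cost is at most $w+(w+1)+\theta(s-2)$, which is within the bound.

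*Case II: $L$ is not a top.* Then the given rings lie in $t\ge2$ children of $L$. Add the other $q-t$ children, and apply induction inside each of the $t$ occupied ones. The total cost is at most

$$w+(q-t)+t(w+1)+\theta(s-t)=w+q+tw+\theta(s-t).$$

Since $t\ge2$, we have $q-1+tw\le\theta(t-1)$. So the cost is at most $(w+1)+\theta(s-1)$. ∎

**Remark (Rectangles).** By rescaling the axes, Theorem 4.1 applies to any box, with pieces that are scaled copies of that box. In particular, a rectangular land of bounded aspect ratio can be divided into plots of the same aspect ratio.

**Remark (Redivision).** In Theorem 4.2, at most $n/k$ agents have $s_i\ge k$. So for every integer $k\ge1$, all but at most $n/k$ agents keep at least a $\frac1{\alpha k}$ fraction of their value under $\mathcal A$.

**Remark (Queries).** Let $C$ be the unit cube, with $d$ fixed, and let the valuations be probability measures with densities at most $M$. Algorithm 1 only asks agents to evaluate a cube or to contract a cube to a given value. It has at most $n/\varepsilon$ iterations. Each iteration evaluates $O(n)$ cubes of free rings and descends $O(1+\log(M/\varepsilon))$ levels. The number of queries is therefore polynomial in $n$, $1/\varepsilon$ and $\log M$.

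## 5 Envy-Free Allocations under General Fat Shapes

We now let the land be arbitrary and let $\mathcal S$ be any $\lambda$-fat shape family. The valuations need not be subadditive, or even monotone. Define

$$\kappa=\lceil(10\lambda)^d\rceil,\qquad \Lambda=\kappa^2+2\kappa,\qquad c=1440^d+2,\qquad K=2c\Lambda^2.$$

The *load* of a piece $S$ is the maximum size of a packing of hot pieces that all overlap $S$.

> **Algorithm 2: Low-Load Growing**
>
> **Input:** $\varepsilon>0$.
>
> 1. Let every $P_i$ be a single point.
> 2. **While** some hot piece $S$ has load at most $K$ and overlaps no $P_j$, call Grow($S$).
> 3. **Return** $\mathcal P$.

**Theorem 5.1.** *There is an envy-free allocation $\overline{\mathcal P}$ with the following property. If every piece $S$ in a packing satisfies $v_i(S)>v_i(\overline P_i)$ for some agent $i$, then the packing has at most $2Kn$ pieces. In particular,*

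$$v_i(\overline P_i)\ge\operatorname{MMS}_i(2Kn+1)\quad\text{for all } i.$$

*Proof.* By Lemma 3.1, Algorithm 2 terminates with an $\varepsilon$-envy-free allocation $\mathcal P$. Contracting a piece cannot increase its load. Loads also cannot increase over time, because cold pieces stay cold. So every $P_j$ has load at most $K$ at termination.

Let $\nu$ be the maximum size of a packing of hot pieces at termination. It is finite by Lemma 3.1(3) and fatness. Lemma 5.2 below gives a packing of at least $\nu/2$ hot pieces, each of load at most $K$. Since the loop has stopped, each of them overlaps some $P_j$. Each $P_j$ overlaps at most $K$ of them, so $\nu\le2Kn$.

Let $\overline{\mathcal P}$ be a limit allocation from Lemma 3.2. Suppose that a packing has $2Kn+1$ pieces, each strictly preferred by some agent to her piece in $\overline{\mathcal P}$. For small $\varepsilon$ along the subsequence, all of these pieces are hot at termination. This contradicts $\nu\le2Kn$. ∎

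For a center $z$ and radii $r\ge0$ and $0<R\le\infty$, define the *shell* $\{y: r\le\|y-z\|\le R\}$. It is *clear* of a finite set $X$ if every $x\in X$ satisfies $\|x-z\|\le r/2$ or $\|x-z\|\ge2R$.

**Lemma 5.2.** *If the largest packing of hot pieces has size $\nu$, then some packing of at least $\nu/2$ hot pieces consists only of pieces of load at most $K$.*

*Proof.* Assume $\nu\ge1$. We use the following fact.

$(\ast)$ *For $\rho>0$, a set of diameter at most $8\rho$ meets at most $\kappa$ pairwise non-overlapping pieces of diameter at least $\rho$.*

To see this, contract each such piece to diameter $\rho$, towards a point that it shares with the set. The contracted pieces do not overlap. They lie in a cube of side $10\rho$, and each has volume at least $(\rho/\lambda)^d$.

Now choose hot pieces $G_1,\dots,G_m$ greedily. Each $G_l$ has the smallest diameter among the hot pieces that overlap no earlier one, and we stop when no such piece remains. The minimum exists by compactness, and $m\le\nu$.

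For a hot piece $S$, call the first $G_l$ that overlaps $S$ its *anchor*. Then $\operatorname{diam}(G_l)\le\operatorname{diam}(S)$. Pick an interior point $x_l$ of each $G_l$, and let $X=\{x_1,\dots,x_m\}$.

**Claim.** *A shell that is clear of $X$ meets at most $\Lambda$ members of any packing of hot pieces.*

*Proof of Claim.* Let the shell have center $z$ and radii $r,R$. Let $S$ be a member of the packing that meets the shell, and let $G_l$ be its anchor. There are three cases.

- Suppose $\|x_l-z\|\ge2R$. Then $R\le\operatorname{diam}(S)+\operatorname{diam}(G_l)\le2\operatorname{diam}(S)$. Also, $S$ meets the ball of radius $R$ around $z$. By $(\ast)$ with $\rho=R/2$, there are at most $\kappa$ such members.
- Suppose $\|x_l-z\|\le r/2$ and $\operatorname{diam}(G_l)<r/4$. Then $S$ meets the ball of radius $3r/4$ around $z$. It also meets the shell, so $\operatorname{diam}(S)\ge r/4$. By $(\ast)$ with $\rho=r/4$, there are at most $\kappa$ such members.
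- Suppose $\|x_l-z\|\le r/2$ and $\operatorname{diam}(G_l)\ge r/4$. By $(\ast)$, at most $\kappa$ pieces $G_l$ satisfy these two conditions; if $r=0$, at most one does. By $(\ast)$ with $\rho=\operatorname{diam}(G_l)$, each of them is the anchor of at most $\kappa$ members.

The total is at most $\kappa^2+2\kappa=\Lambda$. ∎

By Lemma 5.3 below, at most $cm\le c\nu$ clear shells cover $\mathbb R^d$. Take a packing of $\nu$ hot pieces. By the claim, there are at most $c\Lambda\nu$ pairs of a shell and a member that meets it. So at least half of the members meet at most $2c\Lambda$ shells each.

Let $S$ be such a member. Every piece that overlaps $S$ meets one of the shells that $S$ meets. Applying the claim again, the load of $S$ is at most $2c\Lambda\cdot\Lambda=K$. ∎

**Lemma 5.3.** *For every set $X$ of $m\ge1$ points, $\mathbb R^d$ can be covered by at most $cm$ shells that are clear of $X$.*

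*Proof.* We use shells of two kinds.

*Shells around clusters.* Call a nonempty set $T\subseteq X$ *isolated* if $\operatorname{dist}(T,X\setminus T)>\operatorname{diam}(T)$, where the distance to the empty set is infinite.

Any two isolated sets are nested or disjoint. Indeed, if $T$ and $T'$ intersect and neither contains the other, then $\operatorname{diam}(T)\ge\operatorname{dist}(T',X\setminus T')>\operatorname{diam}(T')$. The same holds with the roles exchanged, which is a contradiction. Hence there are fewer than $2m$ isolated sets.

For each isolated set $T$, pick a center $z_T\in T$, and take the shell with $r=2\operatorname{diam}(T)$ and $R=\frac12\operatorname{dist}(T,X\setminus T)$. This shell is clear. Singletons are isolated, so these shells cover $X$.

*Small balls.* Order $X$ as $x_1,\dots,x_m$ so that each point is a farthest point from its predecessors. Let $\rho_l$ be the distance from $x_l$ to its predecessors, with $\rho_1=\infty$. The sequence $(\rho_l)$ is nonincreasing.

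For each $l\ge2$, divide the $\ell_\infty$-ball of radius $96\rho_l$ around $x_l$ into $1440^d$ balls of radius $\rho_l/15$. View these balls as shells with $r=0$, and keep those that are clear.

We have chosen at most $cm$ shells. Let $y\notin X$, let $x$ be a nearest point of $X$ to $y$, and put $\Delta=\|y-x\|$. We show that some chosen shell contains $y$.

*Case I: no $x'\in X$ satisfies $\Delta/8<\|x'-x\|<4\Delta$.* Let $T$ consist of the points of $X$ within distance $\Delta/8$ of $x$. Then $\operatorname{diam}(T)\le\Delta/4$ and $\operatorname{dist}(T,X\setminus T)>3\Delta$, so $T$ is isolated. Since $\Delta\le\|y-z_T\|\le9\Delta/8$, the shell of $T$ contains $y$.

*Case II: some $x'\in X$ satisfies $\Delta/8<\|x'-x\|<4\Delta$.* The points with $\rho_l>\Delta/16$ form a prefix of the ordering, and every point of $X$ is within $\Delta/16$ of this prefix. Choose points of the prefix within $\Delta/16$ of $x$ and of $x'$, respectively. They are distinct, and their distance is less than $5\Delta$.

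Let $x_l$ be the later of the two. Then

$$\Delta/16<\rho_l<5\Delta\qquad\text{and}\qquad\|y-x_l\|<6\Delta<96\rho_l.$$

So $y$ lies in one of the small balls for $x_l$, whose radius is $R=\rho_l/15<\Delta/3$. The center of this ball is at distance at least $\Delta-R>2R$ from $X$. The ball is therefore clear and was kept. ∎

## 6 Conclusion and Future Work

For square plots, envy-freeness costs only a constant factor, both in the guaranteed share of the land and in Nash social welfare. For general fat convex plots, it is compatible with a 1-out-of-$O(n)$ maximin guarantee.

Our constants are not claimed to be tight. For a square land with square plots, the best envy-free share lies between $\frac1{24n}$ and $\frac1{2n}$, and the constant in Theorem 5.1 is very large. In addition, our algorithms compute $\varepsilon$-envy-free allocations, while exact envy-freeness comes from a limit. Finding an efficient exact protocol with the same guarantees is a natural next question.

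## A Incompatibility for Disks

The value guarantees of Section 4 do not extend to all fat shapes.

**Proposition A.1.** *For every $\eta\in(0,1)$, there is an instance with two additive agents and disk-shaped pieces such that the optimal NSW is at least $\sqrt\eta$, while every envy-free allocation has NSW at most $\eta$. In every such allocation, one agent receives at most an $\eta$ fraction of her total value.*

*Proof.* The land consists of the unit disk $D$ and a disjoint disk $D'$. Let $\mu$ be the uniform probability measure on a thin annulus along the boundary of $D$.

A disk of radius at most $1/2$ inside $D$ touches the unit circle in at most one point. By compactness, the angle that such a disk spans within the annulus tends to zero uniformly as the annulus narrows. Choose the annulus so thin that every such disk has $\mu$-measure at most $\eta$.

Let $v_1=\mu$. Let $v_2$ be $\mu$ plus a uniform measure of total mass $\eta$ on $D'$. The allocation $(D,D')$ has NSW $\sqrt\eta$.

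Now consider an envy-free allocation $(P_1,P_2)$. Each piece lies in $D$ or in $D'$.

- If $P_1\subseteq D'$, then $v_1(P_1)=0$.
- If $P_1\subseteq D$ and $P_2\subseteq D'$, then $v_1(P_1)=v_2(P_1)\le v_2(P_2)\le\eta$.
- If both pieces lie in $D$, envy-freeness forces $\mu(P_1)=\mu(P_2)$. One of the two disks has radius at most $1/2$, so both values are at most $\eta$.

In every case, $v_1(P_1)\le\eta$ and the NSW is at most $\eta$. ∎
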